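\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\title{Short Proofs of the Normalized Matching Property in Random and Pseudorandom Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph with classes $X,Y$ of sizes $k\le n$ has the Normalized Matching Property (NMP) if $|N(S)|/n\ge |S|/k$ for every $S\subseteq X$. We give short, self-contained proofs of the two main theorems of Balachandran and Kush on this property, each in a stronger form.
\begin{enumerate}
\item For $n\le\exp(o(k))$, the sharp threshold for NMP in $\bG(k,n,p)$ is $\frac{\log n}{k}$. Our proof is one union bound, valid for every ratio $n/k$. It shows that $pk-\log n-\log\log n\to\infty$ suffices, which is best possible when $n=k+1$.
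\item A $(p,\ep)$-Thomason pseudorandom graph with $pk$ large acquires NMP after a small fraction of each class is deleted. Our proof keeps a set $S$ minimizing $|N(S)|/|S|$, together with its neighborhood. It improves the deleted fraction from $O(\ep^{1/4}\log(1/\ep))$ to $\ep$, answering a question of Balachandran and Kush.
\end{enumerate}
\end{abstract}

\section{Introduction}

We begin with two questions about a $k\times n$ array, $k\le n$, in which some of the cells are marked.
\begin{enumerate}
\item Each cell is marked independently with probability $p$. How large must $p$ be before we can put non-negative weights on the marked cells, not all zero, so that all rows have the same sum and all columns have the same sum?
\item We know only that every row has many marks and that no two rows overlap much more than random rows would. How many rows and columns must be discarded before such a weighting exists?
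\end{enumerate}

Regard the marked cells as the edges of a bipartite graph $G(X,Y)$, with the rows forming $X$ and the columns forming $Y$. Write $N(S)$ for the set of neighbors of a set $S$. The graph has the \emph{Normalized Matching Property} (NMP) if
\[
\frac{|N(S)|}{|Y|}\ge\frac{|S|}{|X|}\qquad\text{for all }S\subseteq X.
\]
By a theorem of Kleitman \cite{kleit}, the required weighting exists exactly when $G$ has NMP. The property goes back to Graham and Harper \cite{GH} and is a standard tool for ranked posets; see \cite{Chan,FRT} for recent uses. For $|X|=|Y|$ it is Hall's condition. Balachandran and Kush \cite{BK} answered both questions above, and the purpose of this paper is to prove their two theorems more simply.

Logarithms are natural. An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$ as $k\to\infty$, where $n=n(k)\ge k$ is a given function. In the random bipartite graph $\bG(k,n,p)$ we have $|X|=k$ and $|Y|=n$, and the $kn$ possible edges appear independently, each with probability $p$. Erd\H{o}s and R\'enyi \cite{ER} showed that perfect matchings appear in $\bG(n,n,p)$ at $p=\frac{\log n}{n}$. The first theorem of \cite{BK} extends this to unequal classes.

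\begin{theorem}[{\cite[Theorem 1.2]{BK}}]\label{thm:threshold}
Fix a function $n=n(k)$ with $k\le n\le\exp(o(k))$, and let $0<\ep,\delta<1$. For all sufficiently large $k$:
\begin{enumerate}
\item if $p\ge\frac{(1+\ep)\log n}{k}$, then $\bG(k,n,p)$ has NMP with probability at least $1-\delta$;
\item if $p\le\frac{(1-\ep)\log n}{k}$, then $\bG(k,n,p)$ has NMP with probability at most $\delta$.
\end{enumerate}
\end{theorem}

The substance is in item 1. The proof in \cite{BK} treats large and small $n/k$ by different arguments. For small $n/k$ it uses minimum degree estimates and the structure of minimal violating sets, with several ranges of sizes in each of the two classes. We replace all of this by a single estimate, which gives an explicit bound.

\begin{theorem}\label{thm:bound}
Let $2\le k\le n$ and $d=pk\ge1$. Then
\[
\bP[\bG(k,n,p)\text{ does not have NMP}]\le 4e^3d\,\max\{ne^{-d},\,e^{-d/3}\}.
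\]
In particular, $\bG(k,n,p)$ has NMP whp if $pk-\log n-\log\log n\to\infty$.
\end{theorem}

It was asked in \cite{BK} whether $pk-\log n\to\infty$ is already enough. In general it is not: we show in Section \ref{sec:conc} that the term $\log\log n$ is needed when $n=k+1$.

For the second question we use Thomason's notion of pseudorandomness \cite{thom}, in the form adopted in \cite{BK}.

\begin{definition}
Let $0<p<1$ and $0\le\ep<1$. A bipartite graph $G(X,Y)$ with $|X|=k\le n=|Y|$ is \emph{$(p,\ep)$-Thomason pseudorandom} if $|N(u)|\ge pn$ and $|N(u)\cap N(v)|\le(1+\ep)p^2n$ for all distinct $u,v\in X$.
\end{definition}

\begin{definition}
Let $f,g$ be positive functions that tend to $0$ at $0$. We call $G(X,Y)$ \emph{$(f,g,\ep)$-NMP-approximable} if deleting at most $f(\ep)|X|$ vertices of $X$ and at most $g(\ep)|Y|$ vertices of $Y$ can leave a graph with NMP.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{BK}}]\label{thm:approx}
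Let $0<\ep<1$ and let $\omega(k)\to\infty$. There is $k_0=k_0(\ep,\omega)$ such that every $(p,\ep)$-Thomason pseudorandom graph with $k_0<k\le n$ and $p\ge\omega(k)/k$ is $(f,g,\ep)$-NMP-approximable, where, as $x\to0$,
\begin{enumerate}
\item[(a)] $f(x)=O(x)$ and $g(x)=O(\sqrt x)$ if $n>k/\sqrt\ep$;
\item[(b)] $f(x)=g(x)=O(x^{1/4}\log(1/x))$ if $n\le k/\sqrt\ep$.
\end{enumerate}
\end{theorem}

The proof in \cite{BK} uses Thomason's mixing estimate to find almost spanning star forests. It then assembles these into trees with NMP, by an induction that follows the Euclidean algorithm. That paper asks whether $f(x)=g(x)=O(x)$ is possible for all $k$ and $n$. It is, and no construction is needed.

\begin{theorem}\label{thm:core}
Let $G(X,Y)$ be $(p,\ep)$-Thomason pseudorandom, and let $S$ minimize $|N(S)|/|S|$ among the non-empty subsets of $X$. Then the subgraph induced by $S\cup N(S)$ has NMP, and
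\[
\frac{|S|}{k}\ \ge\ \frac{|N(S)|}{n}\ \ge\ \frac{1}{1+\ep}\left(1-\frac1{pk}\right).
\]
In particular, Theorem \ref{thm:approx} holds with $f(x)=g(x)=x$ in both cases.
\end{theorem}

The individual ingredients of our proofs are known. Passing to the complement of a neighborhood (Lemma \ref{lem:witness}) belongs to the classical argument for perfect matchings in random graphs, and a version for NMP is \cite[Lemma 2.1]{BK}. Item 2 of Theorem \ref{thm:threshold} comes from isolated vertices, as it does in \cite{BK}. Lemma \ref{lem:expand} is a form of Corr\'adi's lemma (\cite{Cor}; see \cite[Section 2.1]{Jukna}), and the same count underlies Thomason's estimate. Choosing a set of least expansion is the first step in the matching skeleton of Goel, Kapralov and Khanna \cite{GKK}, and in Petridis's proof of Pl\"unnecke's inequality \cite{Pet}. Our contribution is to observe that these tools, with a standard binomial tail estimate, are enough. Everything we use is proved below.

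Section \ref{sec:prelim} contains notation and one lemma. Section \ref{sec:random} proves Theorems \ref{thm:threshold} and \ref{thm:bound}, and Section \ref{sec:pseudo} proves Theorems \ref{thm:approx} and \ref{thm:core}. Section \ref{sec:conc} collects remarks on sharpness and algorithms.

\section{Preliminaries}\label{sec:prelim}

Throughout, $|X|=k\le n=|Y|$, and $G(A,B)$ is the subgraph induced by $A\subseteq X$ and $B\subseteq Y$. The \emph{density} of a set $S$ contained in one class is $\mu(S)=|S|/k$ if $S\subseteq X$, and $\mu(S)=|S|/n$ if $S\subseteq Y$. Such a set is a \emph{witness} if $\mu(N(S))<\mu(S)$. Witnesses are non-empty, and $G$ has NMP exactly when $X$ contains no witness. If we look in both classes, we may ignore sets of large density.

\begin{lemma}\label{lem:witness}
If $k\ge2$ and $G(X,Y)$ does not have NMP, then $X$ or $Y$ contains a witness of density at most $2/3$.
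\end{lemma}

\begin{proof}
Let $S\subseteq X$ be a witness. If $\mu(N(S))\ge1/2$, then $T=Y\setminus N(S)$ has density at most $1/2$. It is a witness, because $N(T)\subseteq X\setminus S$ gives
\[
\mu(N(T))\le1-\mu(S)<1-\mu(N(S))=\mu(T).
\]
If $\mu(N(S))<1/2$, then any subset of $S$ of size $\min\{|S|,\lceil k/2\rceil\}$ is a witness, and $\lceil k/2\rceil\le 2k/3$ for $k\ge2$.
\end{proof}

\section{The Threshold for NMP in \texorpdfstring{$\bG(k,n,p)$}{G(k,n,p)}}\label{sec:random}

We first dispose of the range below the threshold.

\begin{proof}[Proof of Theorem \ref{thm:threshold}, item 2]
Since $\log n=o(k)$, we have $p\le\ep/2$ for large $k$. Using $1-p\ge e^{-p/(1-p)}$ and $1-\ep\le(1-\ep/2)^2$, we get
\[
(1-p)^k\ge\exp\left(-\frac{(1-\ep)\log n}{1-\ep/2}\right)\ge n^{-1+\ep/2}.
\]
NMP requires $N(X)=Y$. This has probability $(1-(1-p)^k)^n\le\exp(-n^{\ep/2})$, which tends to $0$.
\end{proof}

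Above the threshold, we bound the expected number of witnesses of density at most $2/3$. For a fixed set $S$, the variable $|N(S)|$ is binomial. The point of the next lemma is that its lower tail can be bounded in terms of $d=pk$ and the size and density of $S$ alone. Neither the ratio $n/k$ nor the class containing $S$ enters.

\begin{lemma}\label{lem:tail}
Let $d=pk\ge1$, and let $S$ be a fixed subset of $X$ or of $Y$, of size $s\ge1$ and density $x$. Then in $\bG(k,n,p)$,
\[
\bP[S\text{ is a witness}]\le\left(ed\,e^{-d(1-x)}\right)^s.
\]
\end{lemma}

\begin{proof}
Let $a$ be the size of the class containing $S$, and $b$ the size of the other class. Then $pa\ge d$ and $pb\ge d$. Put $m=xb=sb/a$, so that $S$ is a witness exactly when $|N(S)|<m$. Each of the $b$ vertices of the other class, independently of the rest, lies in $N(S)$ with probability at most $ps$ and outside it with probability at most $e^{-ps}$. Since $bps=pa\cdot m$ and $pa\ge1$,
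\begin{align*}
\bP[|N(S)|<m]&\le\sum_{0\le j<m}\frac{(bps)^j}{j!}\,e^{-ps(b-j)}
\le(pa)^m\,e^{-ps(b-m)}\sum_{j\ge0}\frac{m^j}{j!}\\
&=\exp\left(-s\cdot pb\cdot\left[1-x-\frac{\log(e\,pa)}{pa}\right]\right).
\end{align*}
The function $\log(et)/t$ decreases for $t\ge1$, so the expression in square brackets is at least $\gamma:=1-x-\log(ed)/d$. If $\gamma\ge0$, then $pb\ge d$ shows that the probability is at most $e^{-sd\gamma}$. If $\gamma<0$, this bound holds trivially. Finally, $e^{-d\gamma}=ed\,e^{-d(1-x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound} and of Theorem \ref{thm:threshold}, item 1]
Put
\[
\rho=e^3d\,\max\{ne^{-d},\,e^{-d/3}\}.
\]
We may assume $\rho\le1/2$, as otherwise the claimed bound $4\rho$ exceeds $1$.

A class of size $a$ has $\binom as\le(e/x)^s$ subsets of size $s$, where $x=s/a$. By Lemma \ref{lem:tail}, the expected number of witnesses among them is at most $\varphi(x)^s$, where
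\[
\varphi(x)=\frac{e^2d\,e^{-d(1-x)}}{x}.
\]
By Lemma \ref{lem:witness}, we need only consider $1/n\le x\le2/3$. The function $\log\varphi$ is convex, so the maximum of $\varphi$ on this interval is attained at an endpoint. As $d\le k\le n$,
\[
\varphi(1/n)=e^2dn\,e^{-d+d/n}\le\rho,\qquad
\varphi(2/3)=\tfrac32e^2d\,e^{-d/3}\le\rho.
\]
Summing over $s$ and over the two classes, NMP fails with probability at most $2\sum_{s\ge1}\rho^s\le4\rho$.

Now write $d=\log n+\log\log n+c$, and suppose that $c\to\infty$. Then $de^{-d/3}\to0$, and for large $k$,
\[
dne^{-d}=\frac{d}{\log n}\,e^{-c}\le(2+c)e^{-c}\to0.
\]
Hence $\rho\to0$, which completes the proof of Theorem \ref{thm:bound}. If $p\ge\frac{(1+\ep)\log n}{k}$, then $c\ge\ep\log n-\log\log n$. This tends to infinity with $k$, uniformly over $n\ge k$, and item 1 of Theorem \ref{thm:threshold} follows.
\end{proof}

\section{NMP in Pseudorandom Graphs}\label{sec:pseudo}

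The idea is as follows. In any bipartite graph, a set of least expansion spans a graph with NMP together with its neighborhood. In a pseudorandom graph, small sets expand too well to be of least expansion, so this subgraph is almost everything. Pseudorandomness is used only through the following count.

\begin{lemma}\label{lem:expand}
If $G(X,Y)$ is $(p,\ep)$-Thomason pseudorandom, then every non-empty $S\subseteq X$ satisfies
\[
\frac{n}{|N(S)|}\le1+\ep+\frac1{p|S|}.
\]
\end{lemma}

\begin{proof}
Let $s=|S|$. For $y\in N(S)$, let $d_y$ be the number of neighbors of $y$ in $S$, and put $M=\sum_y d_y\ge pns$. The sum $\sum_y d_y(d_y-1)$ counts the common neighbors of ordered pairs of distinct vertices of $S$, so it is at most $(1+\ep)p^2ns^2$. By the Cauchy--Schwarz inequality,
\[
\frac{M^2}{|N(S)|}\le\sum_y d_y^2\le(1+\ep)p^2ns^2+M.
\]
Multiply by $n/M^2$ and use $M\ge pns$.
\end{proof}

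\begin{proof}[Proof of Theorems \ref{thm:core} and \ref{thm:approx}]
Let $S$ minimize $|N(S)|/|S|$. Every non-empty $S'\subseteq S$ has all its neighbors in $N(S)$, and satisfies $|N(S')|/|S'|\ge|N(S)|/|S|$. This says precisely that $G(S,N(S))$ has NMP.

Put $\alpha=|S|/k$ and $\beta=|N(S)|/n$. Comparing $S$ with $X$ gives $|N(S)|/|S|\le n/k$, that is, $\beta\le\alpha$. Multiplying the inequality of Lemma \ref{lem:expand} by $\beta$, we obtain
\[
1\le(1+\ep)\beta+\frac{\beta}{pk\,\alpha}\le(1+\ep)\beta+\frac1{pk}.
\]
This is the bound in Theorem \ref{thm:core}.

For Theorem \ref{thm:approx}, choose $k_0$ so that $\omega(k)\ge\ep^{-2}$ for all $k>k_0$. Then
\[
\alpha\ge\beta\ge\frac{1-\ep^2}{1+\ep}=1-\ep.
\]
We delete $X\setminus S$ and $Y\setminus N(S)$, and so may take $f(x)=g(x)=x$. This gives both (a) and (b), since $x\le\sqrt x$ and $x\le x^{1/4}\log(1/x)$ for $0<x\le1/e$.
\end{proof}

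\section{Concluding Remarks}\label{sec:conc}

\begin{itemize}
\item The term $\log\log n$ in Theorem \ref{thm:bound} cannot be removed. Let $n=k+1$ and $d=pk=\log n+\log\log n+c$, with $c$ fixed. A vertex of $X$ of degree $1$ forms a witness, because $1/n<1/k$. The degrees in $X$ are independent, and each equals $1$ with probability $np(1-p)^k$. As $kp^2\to0$,
\[
\bP[\bG(k,k+1,p)\text{ has NMP}]\le\exp\left(-nd(1-p)^k\right)=\exp(-e^{-c})+o(1).
\]
NMP is preserved by adding edges, so it fails whp whenever $pk-\log n-\log\log n\to-\infty$. For $n=k$, on the other hand, $pk-\log n\to\infty$ suffices \cite{ER}. We have not determined the second-order term for every function $n(k)$.

\item The bound on $|N(S)|$ in Theorem \ref{thm:core} is asymptotically best possible. Fix $0<\ep<1$, let $n$ be large, and put $m=\lceil n/(1+\ep)\rceil$. Join all of $X$ to the same $m$ vertices of $Y$, and leave the other vertices isolated. With $p=m/n$, all degrees and codegrees in $X$ equal $pn\le(1+\ep)p^2n$, so the graph is $(p,\ep)$-Thomason pseudorandom. An induced subgraph with NMP that meets $X$ contains at most $m$ vertices of $Y$. Thus $g(x)=O(x)$ is the correct order.

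\item As in \cite{BK}, the deleted sets can be found in polynomial time. The proof of Theorem \ref{thm:core} uses only that $G(S,N(S))$ has NMP and that $|N(S)|/|S|\le n/k$. Start with $S=X$. Replace each vertex of $S$ by $|N(S)|$ copies and each vertex of $N(S)$ by $|S|$ copies, and look for a perfect matching. If there is one, then $G(S,N(S))$ has NMP. If not, a set violating Hall's condition projects to a proper subset $S'\subset S$ with $|N(S')|/|S'|<|N(S)|/|S|$, and we repeat with $S'$. This stops within $k$ rounds.

\item The proof in \cite{BK} has a by-product that is not part of Theorem \ref{thm:approx}: almost all vertices can be covered by disjoint copies of one ``Euclidean tree''. Our argument bypasses this decomposition and does not reprove it.
\end{itemize}

\end{document}
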